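# A short proof of the structure theorem for codimension one foliations with trivial canonical class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Druel's structure theorem for codimension one foliations with canonical singularities and trivial canonical class, including its extension to klt varieties by Druel and Ou. The new ingredient is an elementary positivity theorem: if no algebraic curve through a very general point is tangent to a codimension one foliation $\mathcal G$, then $\mathcal G^*\otimes K_{\mathcal G}$ is weakly positive. It replaces reduction modulo $p$, the arithmetic algebraicity criteria, and the case analysis by the minimal model program.

## 1. Introduction

We work over $\mathbb C$. A *quasi-étale cover* is a finite surjective morphism of normal varieties that is étale in codimension one.

**Theorem 1.** *Let $X$ be a projective klt variety, and let $\mathcal G$ be a codimension one foliation on $X$ with canonical singularities and $K_{\mathcal G}\equiv0$. Then there are a quasi-étale cover $\nu:Y\times Z\to X$ and a foliation $\mathcal H$ on $Z$ whose pull-back to $Y\times Z$ is $\nu^{-1}\mathcal G$. The variety $Y$ has canonical singularities and $K_Y\sim0$. The variety $Z$ is klt, and it is canonical if $X$ is. Moreover, one of the following holds.*

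1. *$Z$ is a smooth curve and $\mathcal H=0$.*
2. *$Z$ is an equivariant compactification of a commutative algebraic group of dimension at least $2$, and $\mathcal H\cong\mathcal O_Z^{\dim Z-1}$ is induced by a Lie subgroup of codimension one.*

In particular $K_{\mathcal G}$ is torsion. The case where $X$ is canonical and $K_{\mathcal G}\sim_{\mathbb Q}0$ is the main theorem of [Dru21].

### Previous results

Theorem 1 is due to Touzet [Tou08] for regular foliations on manifolds and to Loray, Pereira and Touzet [LPT18] for smooth $X$. Druel [Dru21] proved it in the case just described and for terminal $X$. Druel and Ou [DO22] treated klt $X$. To my knowledge these are the only proofs for singular $X$; recent work such as [Liu26] uses them as input.

Those proofs reduce $\mathcal G$ modulo primes. Either $\mathcal G$ is given by a twisted closed $1$-form, or it is $p$-closed for almost all $p$. Both cases are then subdivided according to the numerical dimension of $K_X$. The subcases use minimal model programs, the Baum–Bott and Camacho–Sad formulas, the arithmetic theorems of Bost and André, and Touzet's classification of foliations with pseudo-effective conormal bundle. Splitting off $Y$ uses a theory of weakly regular foliations and the canonical bundle formula.

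### What is new

The statement of Theorem 1 is not new. The proof is, and it uses none of the steps just listed.

Call a foliation *purely transcendental* if no algebraic curve through a very general point is tangent to it. Our starting point is the following result, which appears to be new. It assumes nothing about singularities or about $K_{\mathcal G}$.

**Theorem 2.** *Let $\mathcal G$ be a purely transcendental codimension one foliation on a normal projective variety of dimension at least $2$. Then $\mathcal G^*\otimes K_{\mathcal G}$ is weakly positive.*

The proof (§3) consists of a dimension count, a differentiation, and the computation of a determinant. When $K_{\mathcal G}\equiv0$, Theorem 2 forces $\mathcal G$ to be flat on a quasi-étale cover, and we show that it is trivial on a further cover (§4). In §5 we split off the algebraic part of a foliation by computing the sections of an ample divisor. Theorem 1 follows in §6.

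## 2. Conventions and quoted results

An open set is *big* if its complement has codimension at least two. We write $H$ for a very ample divisor. The relation $D\equiv0$ includes that $D$ is $\mathbb Q$-Cartier. We often omit pull-backs of line bundles from the notation.

A foliation is a saturated involutive subsheaf $\mathcal G\subset T_X$, and $\mathcal O(K_{\mathcal G})=\det\mathcal G^*$. If $\mathcal G$ is canonical, then on every resolution $\pi$ we have $K_{\pi^{-1}\mathcal G}\sim_{\mathbb Q}\pi^*K_{\mathcal G}+E$ with $E$ effective and exceptional. Pure transcendence is invariant under dominant generically finite rational maps.

Let $\mathcal V$ be a vector bundle on a big open subset of a normal projective variety. Let $\mathbb P$ be the bundle of lines in $\mathcal V^*$, with tautological class $\zeta$, so that sections of $a\zeta$ are sections of $S^a\mathcal V$. Call a $\mathbb Q$-divisor on $\mathbb P$ *generically free* if some positive multiple has no base point on the general fibre. We say that $\mathcal V$, or its reflexive extension, is *weakly positive* if $\zeta+\varepsilon H$ is generically free for every rational $\varepsilon>0$.

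We quote five general results. None of them is specific to codimension one foliations. The first two are also used in [Dru21].

**(R1) Algebraic part** [LPT18, §2.3]. Every foliation on a projective variety is the pull-back of a purely transcendental foliation, possibly zero, under a dominant rational map with irreducible general fibre.

**(R2) Campana–Păun** [CP19, Theorem 1.1, applied to a maximal destabilizing subsheaf]. Let $\mathcal F$ be a foliation on a projective manifold. If $K_{\mathcal F}$ is not pseudo-effective, then a rational curve tangent to $\mathcal F$ passes through a general point.

**(R3) Numerical flatness** [HIM22, Theorem 1.2], or [HP19, Theorem 1.8]. A weakly positive vector bundle $\mathcal V$ with $\det\mathcal V\equiv0$ on a projective manifold is numerically flat: $\mathcal V$ and $\mathcal V^*$ are nef. Such a bundle has vanishing Chern classes, and its nonzero sections vanish nowhere [DPS94, §1].

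**(R4) Simpson's theorem on klt varieties** [LT18], extending [GKP16]. Let $\mathcal V$ be an $H$-semistable reflexive sheaf on a projective klt variety of dimension $n\geq2$. Suppose that $\det\mathcal V\equiv0$ and $\hat c_2(\mathcal V)\cdot H^{n-2}=0$. Then its reflexive pull-back to some quasi-étale cover is a vector bundle given by a representation of the fundamental group.

Here $\hat c_2$ is the orbifold Chern class. A general complete intersection surface $S$ of members of $|H|$ has quotient singularities. It has a finite normal cover $\hat S$ on which the reflexive pull-back $\hat{\mathcal V}$ is locally free, and $\hat c_2(\mathcal V)\cdot H^{n-2}=c_2(\hat{\mathcal V})/\deg(\hat S/S)$.

**(R5) Representations of special manifolds** [Cam04, Theorems 7.8, 2.26 and 2.27]. Let $X$ be a projective manifold. Suppose that $\pi_1(X)$ has a linear representation whose image is not virtually abelian. Then there is a dominant rational map $g:X\dashrightarrow T$, with $p=\dim T>0$, such that the saturation of $g^*K_T$ in $\Omega_X^p$ has Iitaka dimension $p$.

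Classical tools are cited where they occur. We also use the following standard facts [KM98]. Klt singularities are rational. Being klt, or canonical, passes to quasi-étale covers and to the factors of a product. A torsion Weil divisor class becomes trivial on a cyclic quasi-étale cover.

## 3. Positivity from transcendence

In this section $X$ and $\mathcal G$ are as in Theorem 2, and $n=\dim X$. Let $X^\circ$ be the big open set where $X$ is smooth and $\mathcal G$ is a subbundle. For $x\in X^\circ$, let $(R_x,\mathfrak m_x)$ be the local ring at $x$ of the leaf through $x$.

**Lemma 3.** *Fix an integer $c\geq1$. For $d$ large and $x$ general, the restriction map*
$$H^0(X,ndH)\longrightarrow \mathcal O(ndH)\otimes R_x/\mathfrak m_x^{cd}$$
*is surjective.*

The idea of differentiating with respect to the moving point comes from Ein, Küchle and Lazarsfeld [EKL95].

*Proof.* Choose a finite morphism $\phi:X\to\mathbb P^n$ with $\phi^*\mathcal O(1)=H$. Choose an affine open set $U\subset X^\circ$ on which $\phi$ is an étale map to $\mathbb A^n$, and on which there are regular functions $u_1,\dots,u_{n-1}$ giving local coordinates on every leaf. The dual frame $\partial_1,\dots,\partial_{n-1}$ of $\mathcal G|_U$ consists of commuting vector fields.

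*An auxiliary function.* Let $P_k$ be the set of regular functions $s(x,y)$ on $U\times\mathbb A^n$, of degree at most $d$ in $y$, such that
$$s(x,\phi(\,\cdot\,))\in\mathfrak m_x^k\quad\text{for all }x\in U.$$
Equivalently, when $x,x'$ vary in one local leaf with coordinates $u,u'$, the function $s(x,\phi(x'))$ vanishes to order at least $k$ along $u=u'$. Hence each $\partial_i$, acting on the variable $x$, maps $P_{k+1}$ into $P_k$.

Membership in $P_k$ imposes $\binom{k+n-2}{n-1}$ linear equations over $\mathcal O(U)$ on the $\binom{d+n}{n}$ coefficients of $s$. For $k=(c+1)d$ the first number is $O(d^{n-1})$. So for large $d$ there is a nonzero $s\in P_{(c+1)d}$.

The derivatives $\partial^\alpha s$ with $|\alpha|\leq d$ lie in $P_{cd}$. Their common zero set $\Sigma$ therefore contains the graph $\Delta$ of $\phi|_U$.

*Claim: $\Delta$ is an irreducible component of $\Sigma$.* Otherwise $\Delta\subsetneq W\subset\Sigma$ with $W$ irreducible and closed. Then $W$ dominates both $U$ and $\mathbb A^n$, and $\dim W>n$.

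Let $(x,y)$ be a general point of $W$. There $W\to\mathbb A^n$ is a submersion, and its fibre $W_y\subset U$ has positive dimension. These fibres sweep out a dense open subset of $U$, so pure transcendence gives $T_xW_y\not\subset\mathcal G_x$. Since $\mathcal G$ has codimension one,
$$T_xW_y+\mathcal G_x=T_xU.$$
Thus $T_{(x,y)}W$ and the $\partial_i$ span the tangent space of $U\times\mathbb A^n$.

The map $(w,\tau)\mapsto\exp(\sum\tau_i\partial_i)(w)$, for $w\in W$ near $(x,y)$ and small $\tau$, is therefore a submersion. The pull-back of $s$ vanishes to order greater than $d$ along $\tau=0$, because $W\subset\Sigma$. So $s$ has multiplicity greater than $d$ at $(x,y)$. The polynomial $s(x,\cdot)$ has degree at most $d$, hence is zero. As $x$ is general, $s=0$. This contradiction proves the claim.

*Interpolation.* Fix a general $x$ and put $y=\phi(x)$. Let $\mathfrak a\subset\mathcal O_{\mathbb P^n}$ be the ideal generated by the polynomials $\partial^\alpha s(x,\cdot)$, $|\alpha|\leq d$, viewed as forms of degree $d$. By the claim, $y$ is an isolated zero of $\mathfrak a$.

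Let $\mathcal J=\mathcal J(\mathfrak a^n)$ be the multiplier ideal. The theorems of Skoda and Nadel [Laz04, 9.6.21 and 9.4.15] give
$$\mathfrak a^n\subset\mathcal J\subset\mathfrak a,\qquad H^1(\mathbb P^n,\mathcal J(nd))=0.$$
So $y$ is an isolated zero of $\mathcal J$, and forms of degree $nd$ surject onto $\mathcal O_y/\mathcal J_y$, hence onto $\mathcal O_y/\mathfrak a_y$. The last ring surjects onto $R_x/\mathfrak m_x^{cd}$, because $\phi$ is étale at $x$ and $\partial^\alpha s\in P_{cd}$. ∎

*Proof of Theorem 2.* By Lemma 3, there are positive integers $m,j$, with $j/m$ arbitrarily large, such that $H^0(X,mH)$ surjects onto $\mathcal O(mH)\otimes R_x/\mathfrak m_x^{2j}$ for general $x$.

Let $\mathbb P\to X^\circ$ be the bundle of lines $\ell\subset\mathcal G_x$. Then $\zeta$ is the class of $\ell^*$, and $\ell^\perp\subset\mathcal G^*$ has determinant $K_{\mathcal G}-\zeta$. For $(x,\ell)\in\mathbb P$ put
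$$\mathfrak q_\ell=\{h\in\mathfrak m_x:\ dh|_\ell=0\}\supset\mathfrak m_x^2.$$
(Similar ideals are used to study normal bundles of exceptional curves [Nak90].) Let $Q$ be the vector bundle on $\mathbb P$ with fibres $\mathcal O(mH)\otimes R_x/\mathfrak q_\ell^{\,j}$. It is a quotient of the bundle of leafwise jets with fibres $\mathcal O(mH)\otimes R_x/\mathfrak m_x^{2j}$. So $H^0(X,mH)$ generates $Q$ along the whole general fibre of $\mathbb P$, and $\det Q$ is generically free.

We compute $\det Q$. In leaf coordinates $(u,w_2,\dots,w_{n-1})$ centred at $x$ with $dw_i|_\ell=0$, we have $\mathfrak q_\ell=(u^2,w_2,\dots,w_{n-1})$. The following monomials form a local frame of $Q$:
$$u^{2a+e}w^b,\qquad e\in\{0,1\},\quad a+|b|\leq j-1.$$
Filter $Q$ by total degree, and then each quotient by degree in $w$. This filtration is independent of the coordinates. Its graded pieces are
$$(\ell^*)^{\otimes(2a+e)}\otimes S^{|b|}\ell^\perp\otimes\mathcal O(mH).$$
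Over the listed monomials, $e$ has mean $\frac12$, while $a$ and each $b_i$ have mean $t=(j-1)/n$. Hence
$$D:=\frac{\det Q}{\operatorname{rk}Q}\sim_{\mathbb Q}\left(2t+\tfrac12\right)\zeta+t(K_{\mathcal G}-\zeta)+mH=\left(t+\tfrac12\right)\zeta+tK_{\mathcal G}+mH.$$
Given a rational $\varepsilon>0$, we can therefore write
$$\zeta+K_{\mathcal G}+\varepsilon H\sim_{\mathbb Q}\frac{2D}{2t+1}+\left(\varepsilon H+\frac{K_{\mathcal G}-2mH}{2t+1}\right).$$
When $j/m$ is large, the term in parentheses has an effective multiple on $X$. So the left side is generically free. ∎

If $K_{\mathcal G}\equiv0$, then $\varepsilon H-K_{\mathcal G}$ is ample for all $\varepsilon>0$. In that case Theorem 2 says that **$\mathcal G^*$ itself is weakly positive**.

## 4. The purely transcendental case

**Proposition 4.** *Let $X$ be a projective klt variety of dimension $n\geq2$. Let $\mathcal G$ be a purely transcendental codimension one foliation with $K_{\mathcal G}\equiv0$. After a quasi-étale cover, $(X,\mathcal G)$ is as in case 2 of Theorem 1.*

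We first show that a single vector field suffices. In Lemmas 6 and 7, $(X,\mathcal G)$ is as in Proposition 4. Their proofs adapt arguments from [LPT18] and [Dru21, §11].

**Lemma 5.** *Let $N$ be a connected algebraic group with Lie algebra $\mathfrak n$. Let $\mathfrak k\subset\mathfrak n$ be an ideal containing the Lie algebra of no positive-dimensional algebraic subgroup. Then $\mathfrak k$ is central.*

*Proof.* Let $K$ be the Zariski closure of the group generated by $\exp\mathfrak k$. It is connected and normal. Since $\exp\mathfrak k$ acts trivially on $\mathfrak n/[\mathfrak n,\mathfrak k]$, so does $K$. Thus $[\mathfrak n,\operatorname{Lie}K]=[\mathfrak n,\mathfrak k]\subset\mathfrak k$. The left side is the Lie algebra of the algebraic group $(N,K)$, so it is zero. ∎

**Lemma 6.** *If $\mathcal G$ is defined by a closed rational $1$-form $\alpha$, then $\mathcal G\cong\mathcal O_X^{n-1}$.*

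*Proof.* Take a resolution $\tilde X$ on which the polar locus $D$ of $\alpha$ has simple normal crossings. Near a general point of $D=\{t=0\}$, write $\alpha=\alpha_0/t^e$ with $e\geq1$ the order of the pole. Closedness gives $e\,dt\wedge\alpha_0=t\,d\alpha_0$, so $D$ is invariant. Hence global sections of $\Omega^1_{\tilde X}(\log D)$ induce global sections of $\mathcal G^*$.

Let $q$ be the quasi-Albanese map of $\tilde X\setminus D$ [Iit76]. It induces an isomorphism on $H^1(\,\cdot\,,\mathbb C)$, and $\ker dq$ is the common kernel of the logarithmic $1$-forms. The class of $\alpha$ vanishes on the fibres of $q$. By the algebraic de Rham theorem, on each affine open subset of a general fibre we have $\alpha=dh$ with $h$ regular.

The general leaves of $\mathcal G\cap\ker dq$ are thus level sets of algebraic functions. By pure transcendence, $\mathcal G\cap\ker dq=0$ generically. So some $n-1$ logarithmic forms give an injection $\mathcal G\to\mathcal O_X^{n-1}$. Its determinant is a nonzero section of $K_{\mathcal G}\equiv0$, and so vanishes on no divisor. Both sheaves are reflexive, so the map is an isomorphism. ∎

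**Lemma 7.** *If $H^0(X,\mathcal G)\neq0$, then $(X,\mathcal G)$ is as in case 2 of Theorem 1.*

*Proof.* Let $N$ be the identity component of the stabilizer of $\mathcal G$ in $\operatorname{Aut}(X)$. Then $\mathfrak h=H^0(X,\mathcal G)$ is an ideal of $\mathfrak n=\operatorname{Lie}N$. It contains the Lie algebra of no positive-dimensional algebraic subgroup, since the orbits of such a subgroup would be tangent to $\mathcal G$. By Lemma 5, $\mathfrak h\subset\operatorname{Lie}G$, where $G$ is the identity component of the centre of $N$. The inclusion is strict, since $\mathfrak h\neq0$ and $G$ is algebraic.

Pick $\xi\in\operatorname{Lie}G\setminus\mathfrak h$. It is generically transverse to $\mathcal G$, and $[\xi,\mathcal G]\subset\mathcal G$. Let $\alpha$ be the rational $1$-form with kernel $\mathcal G$ and $\alpha(\xi)=1$. For local sections $u,u'$ of $\mathcal G$,
$$d\alpha(u,u')=-\alpha([u,u'])=0,\qquad d\alpha(\xi,u)=-\alpha([\xi,u])=0.$$
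So $\alpha$ is closed, and Lemma 6 gives $\mathcal G=\mathfrak h\otimes\mathcal O_X$.

Now $\mathfrak h$ and $\xi$ span $T_X$ generically, so $G$ has an open orbit. Since $G$ is commutative and acts faithfully, it acts freely on that orbit. ∎

*Proof of Proposition 4.* By Lemma 7, it suffices to find a nonzero section of $\mathcal G$ on a quasi-étale cover.

**Step 1: flatness.** By §3, $\mathcal V=\mathcal G^*$ is weakly positive. Take $S$, $\hat S$ and $\hat{\mathcal V}$ as in (R4), with $S$ very general. Sections of $S^a\mathcal V\otimes\mathcal O(bH)$ over $X^\circ$ pull back to a big open subset of $\hat S$, and they extend to $\hat S$ by normality. So the pull-back of $\hat{\mathcal V}$ to a resolution of $\hat S$ is weakly positive. Its determinant is numerically trivial, so it is numerically flat by (R3).

It follows that $\hat c_2(\mathcal V)\cdot H^{n-2}=0$. Also $\mathcal V$ is semistable, since a subsheaf of positive degree would give one in $\hat{\mathcal V}$. By (R4), after a quasi-étale cover, $\mathcal G$ is a vector bundle given by a representation $\rho$ of $\pi_1(X)$.

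**Step 2: reduction to smooth $X$.** Let $\pi:\tilde X\to X$ be a functorial resolution and $\tilde{\mathcal G}=\pi^{-1}\mathcal G$. Local vector fields lift to $\tilde X$ [GKK10, Corollary 4.7], so $\pi^*\mathcal G\subset\tilde{\mathcal G}$. Thus $K_{\tilde{\mathcal G}}\equiv-E$, where $E\geq0$ is the degeneracy divisor of this inclusion. By (R2), $K_{\tilde{\mathcal G}}$ is pseudo-effective. Hence $E=0$ and $\tilde{\mathcal G}=\pi^*\mathcal G$.

By Stein factorization, a section on a finite étale cover of $\tilde X$ gives a section on a quasi-étale cover of $X$. So we may assume that $X$ is smooth, and we may pass to finite étale covers. By §3 and (R3), $\mathcal G$ is numerically flat.

**Step 3: the image of $\rho$ is virtually abelian.** (Compare the use of Shafarevich maps in [PT13] and [DPPT24].) Suppose not. Take $g:X\dashrightarrow T$ as in (R5), and let $L\subset\Omega^p_X$ be the saturation of $g^*K_T$.

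If $p<n$, the general fibre of $g$ is not tangent to $\mathcal G$. So $dg|_{\mathcal G}$ is generically surjective, and $L\to\bigwedge^p\mathcal G^*$ is nonzero. This is impossible, since $L\cdot H^{n-1}>0$ and $\bigwedge^p\mathcal G$ is nef.

If $p=n$, then $K_X$ is big. So is the conormal line bundle of $\mathcal G$, whose class is $K_X-K_{\mathcal G}$. But a line subsheaf of $\Omega_X^1$ has Iitaka dimension at most one [Bog79].

After an étale cover, the image of $\rho$ is therefore free abelian. Then $\rho$ factors through the fundamental group of the Albanese variety $A$. So $\mathcal G=a^*\mathcal U$, where $a:X\to A$ is the Albanese map and $\mathcal U$ is a vector bundle on $A$.

**Step 4: a section.** If a nonzero holomorphic $1$-form vanishes on $\mathcal G$, we are done by Lemma 6. Otherwise, every nonzero holomorphic $1$-form restricts to a nowhere vanishing section of $\mathcal G^*$, by (R3). So $da:\mathcal G\to a^*T_A$ is surjective everywhere, and $a$ is a submersion. Its Stein factorization is an étale cover of $A$, hence equals $A$ by universality.

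Thus $da$ descends to a surjection $\mathcal U\to T_A$. Let $\mathcal K$ be its kernel, so that $a^*\mathcal K=\mathcal G\cap T_{X/A}$. If $\mathcal K=0$, then $\mathcal G$ is trivial and we are done. Assume $\mathcal K\neq0$.

Locally on $A$, lift the coordinate vector fields to sections of $\mathcal U$. These are vector fields on $X$ tangent to $\mathcal G$. Their flows trivialize $a$ locally and preserve $\mathcal G\cap T_{X/A}$. So they identify the maps $\mathcal K_t\to H^0(X_t,T_{X_t})$ for the different fibres $X_t$. These maps are injective for general $t$, hence for all $t$.

Fix a fibre $F$, and let $\mathfrak k\subset H^0(F,T_F)$ be the resulting Lie subalgebra. Then $X\to A$ is a holomorphic fibre bundle with structure group
$$N=\{\gamma\in\operatorname{Aut}(F):\ \gamma\text{ preserves }\mathfrak k\text{ and }c_1(H|_F)\},$$
and $\mathcal K$ is the associated bundle with fibre $\mathfrak k$.

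The group $N$ is algebraic with finitely many components, since it preserves an ample class. The subalgebra $\mathfrak k$ is an ideal of $\operatorname{Lie}N$. By pure transcendence it satisfies the hypothesis of Lemma 5, so $N^0$ acts trivially on $\mathfrak k$. Therefore $\mathcal K$ has finite structure group, and becomes trivial on a finite étale cover of $A$. On the corresponding cover of $X$, the sheaf $\mathcal G\supset a^*\mathcal K$ has a nonzero section. ∎

## 5. Splitting off the algebraic part

The next proposition replaces the global Reeb stability theorem of [Dru21].

**Proposition 8.** *Let $X$ be a projective klt variety of dimension $n$. Let $f:X\dashrightarrow B$ be a dominant rational map whose general fibre is irreducible, not uniruled, and of dimension $r$ with $0<r<n$. Let $\mathcal E$ be the foliation by the fibres. If $K_{\mathcal E}\cdot H^{n-1}\leq0$, then there is a quasi-étale cover $F\times Z\to X$ that pulls $\mathcal E$ back to the foliation by the subvarieties $F\times\{z\}$.*

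*Proof.* **Step 1: normalizing $K_{\mathcal E}$.** Take $B$ projective. Let $\pi:\tilde X\to X$ be a resolution on which $f$ is a morphism, and put $\tilde{\mathcal E}=\pi^{-1}\mathcal E$. Let $\omega$ be the pull-back of the Fubini–Study form of $|H|$.

By (R2), the class of $K_{\tilde{\mathcal E}}$ contains a closed positive current $T$. Since $\int T\wedge\omega^{n-1}\leq0$, the current vanishes wherever $\omega>0$. By the support theorem, $K_{\tilde{\mathcal E}}\equiv E$ for an effective $\pi$-exceptional real divisor $E$. The classes of the exceptional prime divisors are linearly independent, so $E$ is rational.

As $X$ has rational singularities, $\operatorname{Pic}^0(\tilde X)=\operatorname{Pic}^0(X)$. Hence $K_{\mathcal E}\sim_{\mathbb Q}M$ for some $M\in\operatorname{Pic}^0(X)$. Replace $X$ by a cyclic quasi-étale cover and $f$ by the Stein factorization. The hypotheses persist, and now $K_{\mathcal E}\sim M$. Choose $\tilde X$ and $E$ afresh.

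The foliation is given by a section $v$ of $\bigwedge^rT_X\otimes M$ over $X_{\rm reg}$ that vanishes on no divisor. On $\tilde X$, the divisor of $v$ is exceptional and numerically equivalent to $-E$, so it equals $-E$. In particular,
$$v\text{ vanishes along no prime divisor of }\tilde X.\tag{$*$}$$

**Step 2: the graph has no horizontal exceptional divisor.** Let $W$ be the normalization of the graph of $f$, with projections $\beta:W\to X$ and $g:W\to B$. It is dominated by $\tilde X$.

From now on we freely shrink $B$, and $W$ with it. We may assume that $B$ is smooth and affine, that $g$ is flat with normal irreducible fibres, and that every $\beta$-exceptional prime divisor dominates $B$.

Suppose that $D$ is such a divisor, with local equation $t$ at a general point $w$. The fibre of $D\to B$ is smooth of dimension $r-1$ at $w$, and $\beta$ immerses it in $X$ there. So there are regular functions $x_1,\dots,x_{r-1}$ near $\beta(w)$ such that $(x_1,\dots,x_{r-1},t)$ are coordinates on the fibres of $g$ near $w$.

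Trivialize $M$ near $\beta(w)$ and put
$$\partial h=v(dx_1\wedge\dots\wedge dx_{r-1}\wedge dh).$$
By normality, $\partial$ is a local derivation of $\mathcal O_X$. It kills $\mathcal O_B$, so it is regular on the graph. Derivations extend to the normalization in characteristic zero [Sei66], so $\partial$ is regular on $W$ near $w$.

The function $\partial t$ is the coefficient of $v$ in our fibre coordinates. By $(*)$ it is a unit, so $\partial$ is transverse to $D$. But the flow of $\partial$ on $W$ covers its flow on $X$, so it preserves the exceptional locus of $\beta$. This is a contradiction.

Thus $\beta$ contracts no divisor. There is consequently a big open set $W^\circ\subset W$ on which $\beta$ is an open immersion, $g$ is smooth, and $v$ trivializes $\bigwedge^rT_{W/B}\otimes M$.

**Step 3: $g$ is locally trivial.** We use the Hodge-theoretic argument of [LPT18, Theorem 5.6], as does [Dru21, §5]. Let $F$ be a general fibre of $g$, and let $\tilde F\to F$ be the corresponding fibre of $\tilde X$. By $(*)$, $\theta=v^{-1}$ is a holomorphic $M^{-1}$-valued $r$-form on $\tilde F$. By Step 2, its zero divisor $E_F$ is exceptional over $F$.

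In coordinates $z$ for a local embedding of $X$, write $\omega^r=\sum h_{IJ}\,dz_I\wedge d\bar z_J$. The contraction of $\omega^r$ with $v$ is
$$\eta=\sum h_{IJ}\,v(dz_I)\,d\bar z_J.$$
The coefficients $v(dz_I)$ are holomorphic on $X$ by normality. So $\eta$ is a smooth $M$-valued $(0,r)$-form on $\tilde X$. It is $\bar\partial$-closed, since $v$ is holomorphic on $X_{\rm reg}$ and $\omega$ is closed.

Give $M$ its unitary flat structure. By Hodge theory, $\eta$ is $\bar\partial$-cohomologous to $\bar\sigma$ for some $\sigma\in H^0(\tilde X,\Omega^r\otimes M^{-1})$. Then
$$\int_{\tilde F}\theta\wedge\bar\sigma=\int_{\tilde F}\theta\wedge\eta=\int_{\tilde F}\omega^r>0.$$
So $\sigma(v)$ is not identically zero. It is a holomorphic function on a big open subset of $X$, hence a nonzero constant.

Thus $\sigma$ is a twisted volume form on the fibres of $W^\circ\to B$. Every vector field on $B$ therefore has a unique lift $\xi$ to $W^\circ$ such that $i_\xi\sigma$ restricts to zero on the fibres. This lift extends to $W$ by normality. Since $g$ is proper, the flows of these lifts trivialize $g$ locally in the analytic topology.

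**Step 4: the polarized fibres are isomorphic.** Contraction with $v$ embeds $H^0(\tilde F,\Omega^{r-1}\otimes M^{-1})$ in $H^0(F,T_F)$. Hodge symmetry, Serre duality and the Leray spectral sequence then give
$$h^0(F,T_F)\geq h^{r-1}(\tilde F,M)=h^1(\tilde F,\mathcal O(E_F))\geq h^1(F,\mathcal O_F).$$
That is, $\dim\operatorname{Aut}^0(F)\geq\dim\operatorname{Pic}^0(F)$.

The stabilizer in $\operatorname{Aut}(F)$ of an ample line bundle is a linear algebraic group. It is finite, since $F$ is not uniruled. So on an ample component of $\operatorname{Pic}(F)$ every orbit of $\operatorname{Aut}^0(F)$ is open, and there is only one orbit. Together with Step 3, this shows that the pairs $(W_b,\mathcal O(H)|_{W_b})$, for $b\in B$, are all isomorphic.

**Step 5: the cover.** Replacing $H$ by a multiple, embed $W\subset\mathbb P^N\times B$ by the complete linear systems of $H$ on the fibres. By Step 4 the fibres are projectively equivalent to $F$. The stabilizer $\Gamma\subset\mathrm{PGL}_{N+1}$ of $F$ is finite and acts faithfully on $F$.

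As in [KL09], consider the scheme of isomorphisms $\{(\gamma,b):\gamma F=W_b\}$. It is an étale $\Gamma$-torsor over $B$, pulled back from the orbit $\mathrm{PGL}_{N+1}/\Gamma$ in the Hilbert scheme. Let $B'$ be a connected component, and let $G\subset\Gamma$ be its Galois group over $B$. Then
$$W':=W\times_BB'\cong F\times B',$$
with $G$ acting diagonally. After shrinking $B$, the pull-back of $H$ is linearly equivalent to $L\times B'$, where $L$ is a hyperplane section of $F$.

Let $\nu:X'\to X$ be the normalization of $X$ in $\mathbb C(W')$, and put $\mathcal E'=\nu^{-1}\mathcal E$. By Step 2, the birational morphism $W'\to X'$ contracts no divisor. Since $W'\to B$ is proper, every prime divisor of $X'$ comes from $W'$, except for the finitely many divisors $D_i$ along which some function in $\mathcal O(B)$ has a pole.

Only the $D_i$ can be ramification divisors of $\nu$. They are polar divisors of first integrals, so they are $\mathcal E'$-invariant and their images are $\mathcal E$-invariant. A vector field tangent to a branch divisor lifts to the cover at its general point. Hence $\nu^*\mathcal E\subset\mathcal E'$ in codimension one, and $K_{\mathcal E'}\cdot(\nu^*H)^{n-1}\leq0$.

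Let $p:X'\dashrightarrow\tilde F$ be the projection. On a resolution of $X'$ on which $p$ is a morphism, $p^*\theta$ restricts to a nonzero section of the canonical bundle of the foliation, twisted by $p^*M^{-1}\equiv0$. By the degree inequality, its zero divisor is exceptional over $X'$. So at a general point of $D_i$, the map $p$ is a local isomorphism on the leaves of $\mathcal E'$.

At such a point there are thus analytic coordinates $(y,z)$, with $y$ pulled back from $\tilde F$, in which
$$\mathcal E'=\{dz=0\},\qquad D_i=\{z_1=0\}.\tag{$**$}$$
In particular $D_i$ dominates $F$. An element of $G$ fixing $D_i$ pointwise therefore acts trivially on $F$, and so is trivial. Hence $\nu$ is quasi-étale.

**Step 6: the cover is a product.** In the coordinates $(**)$, functions in $\mathbb C(F)$ depend only on $y$, and functions in $\mathbb C(B')$ only on $z$. So for linearly independent $s_j\in\mathbb C(F)$ and any $h_j\in\mathbb C(B')$,
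$$\operatorname{ord}_{D_i}\Big(\sum_js_jh_j\Big)=\min_j\operatorname{ord}_{D_i}h_j.$$
Write $\nu^*H\sim\overline{L\times B'}+\sum a_iD_i$. The sections of $m\nu^*H$ are the elements of $H^0(F,mL)\otimes\mathcal O(B')$ whose order along each $D_i$ is at least $-ma_i$. By the last formula,
$$H^0(X',m\nu^*H)=H^0(F,mL)\otimes V_m,$$
where
$$V_m=\{h\in\mathcal O(B'):\operatorname{ord}_{D_i}h\geq-ma_i\text{ for all }i\}.$$

Take $m$ so that $m\nu^*H$ is very ample. The resulting embedding of $X'$ factors through the Segre embedding. Its image is $F\times Z$, where $Z$ is the closure of the image of $B'$ under the rational map given by $V_m$. Thus $X'\cong F\times Z$, with $Z$ birational to $B'$. ∎

## 6. Proof of Theorem 1

By (R1), $\mathcal G=f^{-1}\mathcal H_0$, where $f:X\dashrightarrow B$ has irreducible general fibre and $\mathcal H_0$ is purely transcendental of codimension one. If $f$ is birational, take $Y$ to be a point and $Z=X$. Otherwise, we check the hypotheses of Proposition 8 for the foliation $\mathcal E$ by the fibres of $f$. The comparison of canonical classes below follows [Dru21, §8.2].

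By flattening, we may choose $B$ smooth and projective so that no prime divisor of $X$ maps into a subset of codimension at least two. Let $\tilde X$ be a resolution on which $f$ is a morphism, with induced foliation $\tilde{\mathcal G}$.

On a general fibre $\tilde F$ we have $K_{\tilde F}\sim K_{\tilde{\mathcal G}}|_{\tilde F}$. Since $\mathcal G$ is canonical and $K_{\mathcal G}\equiv0$, this class is numerically equivalent to an effective $\mathbb Q$-divisor. So $\tilde F$ is not uniruled.

At the generic point of every prime divisor of $X$, the map $f$ lands in the regular locus of $\mathcal H_0$. So $df$ gives an injection $\mathcal G/\mathcal E\to f^*\mathcal H_0$ of sheaves of equal rank on a big open subset of $X$. By (R2), $K_{\mathcal H_0}$ is pseudo-effective. Computing degrees on $\tilde X$, we obtain
$$K_{\mathcal E}\cdot H^{n-1}\leq K_{\mathcal G}\cdot H^{n-1}-f^*K_{\mathcal H_0}\cdot H^{n-1}\leq0.$$
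Proposition 8 therefore applies.

In either case we have a quasi-étale cover $\nu:Y\times Z\to X$ such that $f\circ\nu$ factors through a generically finite map $Z\dashrightarrow B$. So $\nu^{-1}\mathcal G$ is the pull-back of a purely transcendental codimension one foliation $\mathcal H$ on $Z$. Both factors are klt, and they are canonical if $X$ is. Moreover,
$$\nu^*K_{\mathcal G}\sim\operatorname{pr}_Y^*K_Y+\operatorname{pr}_Z^*K_{\mathcal H}.$$

Restricting to general fibres of the two projections gives $K_{\mathcal H}\equiv0$ and $K_Y\equiv0$. If $K_{\mathcal G}\sim_{\mathbb Q}0$, the same restriction gives $K_Y\sim_{\mathbb Q}0$. In general this holds because a numerically trivial canonical class on a projective klt variety is torsion [Nak04, Corollary V.4.9]. After a cyclic quasi-étale cover of $Y$ we have $K_Y\sim0$. Then $Y$ is klt with Cartier canonical class, hence canonical.

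If $\dim Z=1$, we are in case 1. If $\dim Z\geq2$, Proposition 4 gives case 2 after a quasi-étale cover of $Z$. ∎

## References

[Bog79] F. Bogomolov, *Holomorphic tensors and vector bundles on projective varieties*, Math. USSR Izv. 13 (1979).

[Cam04] F. Campana, *Orbifolds, special varieties and classification theory*, Ann. Inst. Fourier 54 (2004).

[CP19] F. Campana, M. Păun, *Foliations with positive slopes and birational stability of orbifold cotangent bundles*, Publ. Math. IHÉS 129 (2019).

[DPS94] J.-P. Demailly, T. Peternell, M. Schneider, *Compact complex manifolds with numerically effective tangent bundles*, J. Algebraic Geom. 3 (1994).

[Dru21] S. Druel, *Codimension 1 foliations with numerically trivial canonical class on singular spaces*, Duke Math. J. 170 (2021); arXiv:1809.06905.

[DO22] S. Druel, W. Ou, *Codimension one foliations with numerically trivial canonical class on singular spaces II*, IMRN (2022); arXiv:1912.07727.

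[DPPT24] S. Druel, J. V. Pereira, B. Pym, F. Touzet, *Numerically flat foliations and holomorphic Poisson geometry*, arXiv:2411.08806.

[EKL95] L. Ein, O. Küchle, R. Lazarsfeld, *Local positivity of ample line bundles*, J. Differential Geom. 42 (1995).

[GKK10] D. Greb, S. Kebekus, S. Kovács, *Extension theorems for differential forms and Bogomolov–Sommese vanishing on log canonical varieties*, Compos. Math. 146 (2010).

[GKP16] D. Greb, S. Kebekus, T. Peternell, *Étale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of abelian varieties*, Duke Math. J. 165 (2016).

[HP19] A. Höring, T. Peternell, *Algebraic integrability of foliations with numerically trivial canonical bundle*, Invent. Math. 216 (2019).

[HIM22] G. Hosono, M. Iwai, S. Matsumura, *On projective manifolds with pseudo-effective tangent bundle*, J. Inst. Math. Jussieu 21 (2022).

[Iit76] S. Iitaka, *Logarithmic forms of algebraic varieties*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 23 (1976).

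[KL09] J. Kollár, M. Larsen, *Quotients of Calabi–Yau varieties*, in Algebra, Arithmetic, and Geometry II, Birkhäuser, 2009.

[KM98] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.

[Laz04] R. Lazarsfeld, *Positivity in Algebraic Geometry II*, Springer, 2004.

[Liu26] Y. Liu, *Algebraic integrability of $p$-closed corank one foliations*, arXiv:2611.39254.

[LPT18] F. Loray, J. V. Pereira, F. Touzet, *Singular foliations with trivial canonical class*, Invent. Math. 213 (2018).

[LT18] S. Lu, B. Taji, *A characterization of finite quotients of abelian varieties*, IMRN (2018).

[Nak90] N. Nakayama, *On smooth exceptional curves in threefolds*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 37 (1990).

[Nak04] N. Nakayama, *Zariski-decomposition and Abundance*, MSJ Memoirs 14, 2004.

[PT13] J. V. Pereira, F. Touzet, *Foliations with vanishing Chern classes*, Bull. Braz. Math. Soc. 44 (2013).

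[Sei66] A. Seidenberg, *Derivations and integral closure*, Pacific J. Math. 16 (1966).

[Tou08] F. Touzet, *Feuilletages holomorphes de codimension un dont la classe canonique est triviale*, Ann. Sci. Éc. Norm. Supér. 41 (2008).
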